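\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[Uniqueness of the AdS spacetime by doubling]
{Uniqueness of the AdS spacetime by doubling the spatial slice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Hijazi and Montiel: a spin static
vacuum with negative cosmological constant whose spatial infinity carries
a non-trivial Killing or parallel spinor is the AdS spacetime. If it were
not, two conformal copies of its spatial slice would fit together into a
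closed manifold of positive scalar curvature, and the spinor would
contradict the Lichnerowicz formula on that manifold. The proof uses no
asymptotic expansion, no positive mass theorem and no boundary value
problem for the Dirac operator.
\end{abstract}

\maketitle

\section{Introduction}

A {\em static vacuum} with negative cosmological constant is a triple
$(M,g,V)$, formed by a connected Riemannian manifold of dimension $n$ and
a smooth function $V>0$, such that
\begin{equation}\label{vacuum}
\Ric_g+ng=\frac{\nabla^2V}{V},\qquad \Delta V=nV.
\end{equation}
These equations say that the spacetime $(\R\times M,-V^2dt^2+g)$ is
Einstein with constant $-n$. Throughout, $n\ge3$. The model is the Anti de
Sitter (AdS) spacetime, for which $M$ is the hyperbolic space and
\begin{equation}\label{AdS}
g=dr^2+\sinh^2r\,g_{\Sp^{n-1}},\qquad V=a\cosh r.
\end{equation}
The constant $a>0$ only fixes the unit of time. In this example $V^{-2}g$
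is the metric of a round hemisphere.

Following \cite{HM}, we call a static vacuum {\em Asymptotically Locally
Anti de Sitter} (ALAdS) if $M$ is the interior of a compact manifold
$\ov M$ with non-empty boundary $\partial M$, and
$$
u=V^{-1},\qquad \ov g=V^{-2}g
$$
extend to a smooth function and a smooth Riemannian metric on $\ov M$,
with $u=0$ and $du\ne0$ along $\partial M$. Then $(M,g)$ is complete. If
$\gamma$ is the metric induced by $\ov g$ on $\partial M$, the null
infinity of the spacetime is $(\R\times\partial M,-dt^2+\gamma)$. We refer
to $(\partial M,\gamma)$ as the {\em spatial infinity}.

The uniqueness of AdS among vacua whose spatial infinity is a round
sphere goes back to W.~Boucher, G.~Gibbons and G.~Horowitz \cite{BGH}.
P.~Chru\'sciel and M.~Herzlich \cite{CH} and X.~Wang \cite{Wa} derived it,
for spin $M$, from the hyperbolic positive mass theorem, and J.~Qing
\cite{Q2} derived it from the Euclidean one. O.~Hijazi and S.~Montiel
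\cite{HM} extended it as follows (see Theorem \ref{rigidity} below).

\begin{quote}{\em
If $M$ is spin and the spatial infinity of the ALAdS static vacuum
$(M,g,V)$, with the induced spin structure, has a non-trivial Killing or
parallel spinor, then the spacetime is AdS. In particular, the parallel
case does not occur.}
\end{quote}

Their proof uses the connectedness theorems of \cite{WY,CG}, geodesic
defining functions, and J.~Lee's asymptotic analysis of eigenfunctions
\cite{L}, to show that a metric $(V+\eps)^{-2}g$ has non-negative scalar
curvature and a boundary of constant mean curvature. It then applies the
equality case of the eigenvalue estimate of \cite{HMZ}, which rests on the
Atiyah--Patodi--Singer boundary problem (see \cite[Appendix A]{Ba} and
\cite[Section 3]{CHZ} for corrected treatments). The alternatives to this
last step in \cite{R} and \cite[Lemma 3.1]{CHZ} also solve a boundary
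value problem.

We work on a closed manifold instead. The key observation is that, unless
the vacuum is AdS, both $(V+\eps)^{-2}g$ and $(V-\eps)^{-2}g$ are metrics
of positive scalar curvature on $M$, and they join along $\partial M$ to a
$C^2$ metric on the double of $\ov M$. The given spinor is parallel along
the gluing hypersurface, and this is incompatible with the invertibility
of the Dirac operator of the double. The analysis needed is the maximum
principle and the Fredholm alternative on a closed manifold. Killing
spinors of either sign and parallel spinors are treated at once, and no
result of \cite{HM} is used.

Several ingredients are borrowed. For $n=3$, the formulae for $\ov g$ in
Lemma \ref{optical} and the connectedness of $\partial M$ are due to
Chru\'sciel and W.~Simon \cite[Sections 3.1 and 4]{CS}; our proof of
connectedness is a second variation argument of Frankel's type \cite{F}.
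The maximum principle for $V^2-|\nabla V|^2$, the metric $(V+1)^{-2}g$ and
the final Obata type argument are in \cite{Q2}, and the parameter $\eps$
comes from \cite{HM}. Gluing two conformal copies of a static slice is an
idea of G.~Bunting and A.~Masood-ul-Alam \cite{BM}, who glue along a
horizon. Doubles across conformal infinity appear in \cite{Q1} and, with
an odd defining function, in \cite{Wu}. Lemma \ref{closed} is a closed
counterpart of the extension results in \cite{R,CHZ}, in the spirit of the
invertible double of \cite[Chapter 9]{BW}. What we believe to be new is
the closed manifold of Theorem \ref{double} and its use in this problem.

\section{Conformal doubles of spatial slices}

Let $(M,g,V)$ be an ALAdS static vacuum, not necessarily spin, and put
$$
E=\Ric_g+(n-1)g,\qquad \Phi=V^2-|\nabla V|^2.
$$
By \eqref{vacuum}, $\nabla^2V=V(E+g)$ and $R_g=-n(n-1)$. So $E$ is
trace-free and, by the Bianchi identity, divergence-free. Differentiating
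$\Phi$ twice, we obtain
\begin{equation}\label{Phi}
d\Phi=-2VE(\nabla V,\cdot),\qquad
\operatorname{div}_g\big(V^{-1}\nabla\Phi\big)=-2V|E|^2.
\end{equation}

We will use the following standard formulae for a conformal change
$\tilde h=w^{-2}h$, whose right sides are computed with $h$ (see
\cite[Theorem 1.159]{Be}):
\begin{align}
\Ric_{\tilde h}&=\Ric_h+(n-2)\frac{\nabla^2w}{w}
+\Big(\frac{\Delta w}{w}-(n-1)\frac{|dw|^2}{w^2}\Big)h,\label{cRic}\\
\tilde\nabla^2(w^{-1})&=-w^{-2}\nabla^2w+w^{-3}|dw|^2h,\label{cHess}\\
R_{\tilde h}&=w^2R_h+2(n-1)w\Delta w-n(n-1)|dw|^2.\label{cR}
\end{align}
Barred operators refer to $\ov g$.

\begin{lemma}\label{optical}
Both $\Phi$ and $E$ extend smoothly to $\ov M$, where
\begin{gather}
\Ric_{\ov g}=(n-1)(E+\Phi\ov g),\qquad
\ov\nabla^2u=-u(E+\Phi\ov g),\label{tensors}\\
R_{\ov g}=n(n-1)\Phi,\qquad \ov\Delta u=-n\Phi u,\qquad
|du|_{\ov g}^2=1-\Phi u^2.\label{scalars}
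\end{gather}
The boundary is totally geodesic for $\ov g$, its inner unit normal is
$N=\ov\nabla u$, and $R_\gamma=(n-1)(n-2)\Phi_{|\partial M}$.
\end{lemma}

\begin{proof}
On $M$, \eqref{tensors} is \eqref{cRic} and \eqref{cHess} with $h=g$ and
$w=V$. Taking traces gives the first two equations in \eqref{scalars}, and
the third is the definition of $\Phi$. The formulae for $R_{\ov g}$ and
$\Ric_{\ov g}$ show that $\Phi$ and $E$ are smooth on $\ov M$. Setting
$u=0$, we find $|du|_{\ov g}=1$ and $\ov\nabla^2u=0$ along $\partial M$,
which is therefore totally geodesic with inner unit normal $\ov\nabla u$.

Since $\nabla V=-\ov\nabla u$, the first equation in \eqref{Phi} reads
$u\,d\Phi=2E(\ov\nabla u,\cdot)$. Hence $E(N,N)=0$ on $\partial M$, and
there the Gauss equation gives
\[
R_\gamma=R_{\ov g}-2\Ric_{\ov g}(N,N)=n(n-1)\Phi-2(n-1)\Phi.\qedhere
\]
\end{proof}

The next result is needed only to allow for a spinor which vanishes on
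some components of the spatial infinity.

\begin{proposition}\label{connected}
The boundary $\partial M$ is connected.
\end{proposition}

\begin{proof}
Otherwise, let $c:[0,\ell]\to\ov M$ be a unit speed curve of least
$\ov g$-length among those joining two different components of
$\partial M$. It meets $\partial M$ only at its endpoints, and it is a
geodesic normal to $\partial M$ at both. Put
$k=\Ric_{\ov g}(c',c')/(n-1)$ and
$$
I(f_1,f_2)=\int_0^\ell\big(f_1'f_2'-kf_1f_2\big).
$$
Sum the second variation of length over the fields
$fe_1,\dots,fe_{n-1}$, where the $e_i$ are a parallel orthonormal frame
normal to $c$. As $\partial M$ is totally geodesic, we get $I(f,f)\ge0$
for every $f\in C^\infty([0,\ell])$.

By Lemma \ref{optical}, $y=u\circ c$ solves $y''=-ky$, vanishes at both
endpoints, and has $y'(0)=1$ and $y'(\ell)=-1$. Thus
$I(y,f)=-f(0)-f(\ell)$ for every $f$, and
$I(y+\delta,y+\delta)=-4\delta+\delta^2I(1,1)$ is negative for small
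constants $\delta>0$. This is a contradiction.
\end{proof}

Let $\widehat M$ be the double of $\ov M$, that is, the closed manifold
made of two copies of $\ov M$ glued along $\partial M$. We identify
$\ov M$ with the first copy.

\begin{theorem}\label{double}
Suppose that $R_\gamma=(n-1)(n-2)\eps^2$ for a real constant $\eps$ of any
sign. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\eps\ne0$, and $(M,g,V)$ is the AdS triple \eqref{AdS} with
$a=|\eps|$.
\item[(ii)] $\widehat M$ has a $C^2$ metric $g^*$, smooth on $\ov M$,
whose scalar curvature is positive on $\widehat M\setminus\partial M$. It
induces $\gamma$ on $\partial M$, it has $N$ as a unit normal, and
$\nabla^*_XN=-\eps X$ for all $X\in T\partial M$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{optical}, $\Phi=\eps^2$ on $\partial M$. By \eqref{Phi} and
the strong minimum principle, either $\Phi\equiv\eps^2$ or $\Phi>\eps^2$
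everywhere on $M$.

Assume first that $\Phi\equiv\eps^2$. Then $E=0$ by \eqref{Phi}, that is,
$\nabla^2V=Vg$. As $V\to\infty$ at $\partial M$, it has a minimum at some
$p\in M$, and $\eps^2=\Phi(p)=V(p)^2>0$. Along each unit speed geodesic
from $p$ we have $V''=V$, so $V=|\eps|\cosh r$, where $r$ is arc length.
All geodesic segments from $p$ to a given point therefore have the same
length. Hence they all minimize, and $\exp_p$ is a diffeomorphism. In
polar coordinates $g=dr^2+g_r$, the equation $\nabla^2V=Vg$ gives
$\partial_rg_r=2\coth r\,g_r$. Since $r^{-2}g_r\to g_{\Sp^{n-1}}$ as
$r\to0$, we get $g_r=\sinh^2r\,g_{\Sp^{n-1}}$. This is (i).

Assume now that $\Phi>\eps^2$ on $M$. The flow of
$\ov\nabla u/|du|_{\ov g}^2$ gives a collar $[0,\delta)\times\partial M$
with first coordinate $u$, in which
$$
\ov g=\frac{du^2}{1-\Phi u^2}+\gamma_u.
$$
Use this collar to define the smooth structure of $\widehat M$. Extend
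$\ov g$ and $\Phi$ to $\widehat M$ by even reflection, and $u$ by odd
reflection. Then $u$ is smooth, being the collar coordinate. The metric
$\ov g$ is $C^2$, because the first $u$-derivatives of $1-\Phi u^2$ and of
$\gamma_u$ vanish at $u=0$, the latter since $\partial M$ is totally
geodesic.

The equations \eqref{scalars} are invariant under $u\mapsto-u$, so they
hold on both halves. In particular $\eps^2u^2<\Phi u^2\le1$ off
$\partial M$. So $w=1+\eps u$ is positive on $\widehat M$, and
$$
g^*=w^{-2}\ov g
$$
is a $C^2$ metric, equal to $(V+\eps)^{-2}g$ on one open half and to
$(V-\eps)^{-2}g$ on the other. By \eqref{cR} and \eqref{scalars},
$$
\frac{R_{g^*}}{n(n-1)}=w^2\Phi-2w\eps u\Phi-\eps^2(1-\Phi u^2)
=(w-\eps u)^2\Phi-\eps^2=\Phi-\eps^2,
$$
which is positive off $\partial M$. Finally, $w=1$ on $\partial M$, so for
tangent $X$ we have $\nabla^*_XN=\ov\nabla_XN-dw(N)X=-\eps X$. This is
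(ii).
\end{proof}

\section{Killing or parallel spinors along the gluing hypersurface}

We recall the facts from spin geometry that we need (see \cite{LM,Gi}).
Let $(P,h)$ be a closed spin manifold with spinor bundle $\Sp P$, spin
connection $\nabla$ and Dirac operator $D$. The Lichnerowicz formula
$D^2=\nabla^*\nabla+\frac14R_h$ integrates to
\begin{equation}\label{Lich}
\int_P\Big(|\nabla\eta|^2+\frac14R_h|\eta|^2-|D\eta|^2\Big)=0,
\qquad \eta\in H^1(P).
\end{equation}
Being elliptic and formally self-adjoint, $D:H^1(P)\to L^2(P)$ is Fredholm
of index zero.

Both statements remain true when $h$ is only $C^2$. Indeed, approximate
$h$ in $C^2$ by smooth metrics and identify the spinor bundles as in
\cite{BG}. The connections and Dirac operators converge in norm as maps
$H^1\to L^2$, and the scalar curvatures converge uniformly. So
\eqref{Lich} passes to the limit. Together with Rellich's lemma, it shows
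that $D$ has closed range and finite-dimensional kernel. The index is
locally constant among such operators \cite[Theorem IV.5.17]{K}, so it is
zero.

Next, let $\Sigma\subset P$ be a hypersurface with unit normal $N$ and the
induced metric and spin structure. Then $\Sp P_{|\Sigma}$ contains the
intrinsic spinor bundle $\Sp\Sigma$ as a summand, on which the intrinsic
Clifford multiplication and connection satisfy
\begin{equation}\label{Gauss}
\mathfrak c(X)\varphi=X\cdot N\cdot\varphi,\qquad
\nabla_X\varphi=\nabla^\Sigma_X\varphi-\frac12\mathfrak c(\nabla_XN)\varphi
\end{equation}
for $X\in T\Sigma$ (see \cite[Section 1.4]{Gi}).

\begin{lemma}\label{closed}
Let $(P,h)$ be a closed spin manifold with a $C^2$ metric, and let
$\Omega\subset P$ be a compact domain with smooth boundary $\Sigma$.
Suppose that $h$ is smooth on $\Omega$ and that $R_h>0$ on
$P\setminus\Sigma$. If a smooth section $\varphi$ of $\Sp P_{|\Sigma}$
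satisfies $\nabla_X\varphi=0$ for all $X\in T\Sigma$, then $\varphi=0$.
\end{lemma}

\begin{proof}
By \eqref{Lich}, $D:H^1(P)\to L^2(P)$ is injective. Its index is zero, so
it is onto.

Extend $\varphi$ to a smooth spinor $\psi$ on $\Omega$, by parallel
transport along the normal geodesics and a cut-off away from $\Sigma$.
Then $\nabla\psi$, and hence $D\psi$, vanish at every point of $\Sigma$.
Set $\psi=0$ outside $\Omega$. From now on derivatives are taken on
$P\setminus\Sigma$. For spinors of class $H^1$ on each side of $\Sigma$,
consider the Hermitian form
$$
B(\alpha,\beta)=\int_{P\setminus\Sigma}\Big(
\langle\nabla\alpha,\nabla\beta\rangle
+\frac14R_h\langle\alpha,\beta\rangle
-\langle D\alpha,D\beta\rangle\Big).
$$
When $\alpha=\psi$, integration by parts on $\Omega$ produces no boundary
terms, and so
$$
B(\psi,\beta)=\int_\Omega\Big\langle\nabla^*\nabla\psi
+\frac14R_h\psi-D^2\psi,\beta\Big\rangle=0\quad\hbox{for every }\beta.
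$$

Choose $\eta\in H^1(P)$ with $D\eta=D\psi$ on $P\setminus\Sigma$. By
\eqref{Lich}, $B(\eta,\eta)=0$. Therefore
$$
0=B(\psi-\eta,\psi-\eta)=\int_{P\setminus\Sigma}
\Big(|\nabla(\psi-\eta)|^2+\frac14R_h|\psi-\eta|^2\Big).
$$
It follows that $\psi=\eta\in H^1(P)$. The traces of $\psi$ from the two
sides of $\Sigma$ must then agree, and they are $\varphi$ and $0$.
\end{proof}

A spin structure on $M$ extends to $\ov M$ and induces one on
$\partial M$. A spinor $\varphi$ on $(\partial M,\gamma)$ satisfying
\begin{equation}\label{Killing}
\nabla^{\partial M}_X\varphi+\frac\eps2\,\mathfrak c(X)\varphi=0,
\qquad X\in T\partial M,
\end{equation}
for a constant $\eps\in\mathbb C$, is called a {\em Killing spinor} if
$\eps\ne0$ and a {\em parallel spinor} if $\eps=0$.

\begin{theorem}[Hijazi--Montiel]\label{rigidity}
Let $(M,g,V)$ be an ALAdS static vacuum with $n\ge3$ and $M$ spin. Suppose
that $(\partial M,\gamma)$, with the induced spin structure, has a Killing
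or parallel spinor which is not identically zero. Then
$(\R\times M,-V^2dt^2+g)$ is the AdS spacetime, and the spinor is not
parallel.
\end{theorem}

\begin{proof}
Let $\varphi\not\equiv0$ solve \eqref{Killing}. Since $\partial M$ is
connected and $\varphi$ is parallel for a linear connection, $\varphi$ has
no zeros. For the intrinsic operators of $\partial M$, equation
\eqref{Killing} gives
$$
D\varphi=\frac{n-1}2\,\eps\varphi,\qquad
\nabla^*\nabla\varphi=\frac{n-1}4\,\eps^2\varphi.
$$
So $\eps$ is real, because $\partial M$ is closed, and the Lichnerowicz
formula yields $R_\gamma=(n-1)(n-2)\eps^2$. Thus Theorem \ref{double}
applies.

Suppose that (ii) holds. As the boundary of $\ov M\times[0,1]$, the double
$\widehat M$ has a spin structure extending that of $\ov M$. Regard
$\varphi$ as a spinor of $(\widehat M,g^*)$ along $\partial M$. By
\eqref{Gauss} and \eqref{Killing}, its derivative for the spin connection
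of $g^*$ in a direction $X\in T\partial M$ is
$$
\nabla^{\partial M}_X\varphi+\frac\eps2\,\mathfrak c(X)\varphi=0.
$$
Lemma \ref{closed}, with $P=\widehat M$ and $\Omega=\ov M$, gives
$\varphi=0$, a contradiction. Hence (i) holds, which is the assertion.
\end{proof}

In case (i), $(\ov M,\ov g)$ is the completion of $(M,V^{-2}g)$, so it is
a round hemisphere. Conversely, a round sphere of dimension at least two
has only one spin structure, and it carries Killing spinors. We thus
recover the uniqueness results of \cite{CH,Wa} and the non-existence
results of \cite{HM}.

\begin{corollary}
A spin ALAdS static vacuum whose spatial infinity is a round sphere is
AdS. No other closed spin manifold with a non-trivial Killing or parallel
spinor is the spatial infinity, with the induced spin structure, of a spin
ALAdS static vacuum.
\end{corollary}

\begin{remark}
Case (ii) of Theorem \ref{double} does occur. The AdS soliton is the
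static vacuum on $\R^2\times\mathbb T^{n-2}$ given by
$$
g=\frac{dr^2}{U}+U\,d\theta^2+r^2g_{\mathbb T^{n-2}},\qquad
U=r^2-r^{2-n},\qquad V=r\ge1,
$$
where $\theta$ has period $4\pi/n$. Its spatial infinity is a flat torus,
so $\eps=0$, while $\Phi=r^{2-n}>0$. The double is
$\Sp^2\times\mathbb T^{n-2}$. Lemma \ref{closed} then recovers the fact,
noted in \cite{HM}, that the spin structure induced on this flat torus has
no non-trivial parallel spinors. So the word ``induced'' cannot be removed
from Theorem \ref{rigidity}.
\end{remark}

\end{document}
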